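\documentclass[twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}

\title{Poisson rigidity without moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an infinite measure preserving homeomorphism of zero type whose invariant random measures can all be described, with no integrability assumption: up to a multiple of the invariant measure, the ergodic ones are Poisson superpositions of clusters carried by single orbits. We also show that every ergodic invariant random measure of a typical infinite measure preserving transformation is infinitely divisible. For the nearly finite Chacon transformation, we obtain this conclusion from a second moment alone.
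\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Let $T$ be an invertible transformation preserving an infinite measure $\mu$. Moving all the points of a Poisson process of intensity $\mu$ by $T$ does not change the law of the process, and the resulting probability preserving system is the Poisson suspension of $T$. This paper deals with the converse problem: which other point processes, and more generally which random measures, have a law invariant by $T$?

The model for an answer is the theorem of Foia\c{s} and Str\u{a}til\u{a}~\cite{FS}: an ergodic stationary process whose spectral measure is continuous and carried by a symmetrized Kronecker set is Gaussian (see~\cite{Parreau} for an extension). Janvresse, Roy and de la Rue found a Poissonian counterpart. In~\cite{nfc} they built the \emph{nearly finite Chacon transformation}, and proved that the invariant Radon measures of its Cartesian powers with absolutely continuous marginals are sums of products of graph measures. This is known as property~(P); related examples are due to Danilenko~\cite{Danilenko}. Under~(P), an ergodic invariant point process \emph{with moments of all orders} is a superposition of shifted Poisson processes~\cite[Theorem~3.4]{sushis}, and an ergodic invariant random measure with moments of all orders is infinitely divisible~\cite[Section~4]{splittings}.

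These proofs apply (P) to the moment measure of each order, so they need all the moments. The Gaussian theorem needs only the second one, and it is asked in~\cite[Remark~4.12]{splittings} whether square integrability is enough. Below the second moment the picture must change: every conservative ergodic $T$ has an integrable invariant point process with infinitely many points on each orbit that it meets~\cite[Proposition~2.2]{sushis}.

We show that rigidity can hold with no moment at all. Our main result, Theorem~\ref{thm:main}, concerns a rank-one homeomorphism $T$ of a locally compact Cantor space, whose Poisson suspension is mixing. It determines all the invariant probability measures for the action of $T$ on the space of Radon measures. The ergodic ones are exactly the laws of
\[
 \alpha\mu+\sum_{\xi\in\Pi}\xi,
\]
where $\alpha\ge0$ and $\Pi$ is an invariant Poisson process of measures $\xi$, each carried by a single orbit. In particular, an ergodic invariant point process with at most one point on each orbit is Poisson. Superpositions of shifted Poisson processes are the only ergodic point processes with a moment of some order $q>1$, and this threshold is sharp (Corollary~\ref{cor:main} and Remark~\ref{rem:sharp}).

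Infinite divisibility is not confined to special constructions. By Theorem~\ref{thm:generic}, for a \emph{typical} infinite measure preserving transformation, every ergodic invariant random measure is infinitely divisible. This yields a literal analogue of the Foia\c{s}--Str\u{a}til\u{a} theorem, in which second-order data determine the law: an ergodic invariant point process whose variance equals its mean is Poisson (Corollary~\ref{cor:FS}). Finally, Theorem~\ref{thm:chacon} answers the question of~\cite{splittings} positively for the nearly finite Chacon transformation itself. We do not settle it for an arbitrary transformation with property~(P).

The proof of the main result uses neither (P) nor moment measures of the process. Its basic tool is a fixed finite set of integers which samples \emph{every} stationary process as an independent Poisson process would. Three known ideas lie behind it. Random choices in a rank-one construction go back to Ornstein~\cite{Ornstein}. The fact that independent displacements produce mixed Poisson processes goes back to Doob~\cite{Doob} and Dobrushin~\cite{Dobrushin}. The passage from bounded independence to long products is taken from the work of Even, Goldreich, Luby, Nisan and Veli\v{c}kovi\'c on derandomization~\cite{EGLNV}.

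\subsection{Roadmap of the paper}

Section~\ref{sec:construction} introduces \emph{samplers} (Definition~\ref{def:sampler}) and uses them to construct $T$. Section~\ref{sec:results} recalls some facts on random measures and states the results. The existence of samplers is proved in Section~\ref{sec:samplers}.

Section~\ref{sec:ID} contains a criterion for infinite divisibility (Proposition~\ref{prop:ID}). In Section~\ref{sec:pairs} we study how pairs of points of an invariant random measure are distributed among the columns of the towers. These estimates identify the L\'evy measure in Section~\ref{sec:end}, which completes the proof of Theorem~\ref{thm:main}.

Section~\ref{sec:generic} treats typical transformations. Section~\ref{sec:chacon}, on the nearly finite Chacon transformation, is independent of Sections~\ref{sec:samplers}--\ref{sec:generic}.

\section{Construction of the transformation}
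\label{sec:construction}

\subsection{Samplers}

When it is used as a set of indices, $[a,b)$ denotes an interval of integers.

\begin{definition}
\label{def:sampler}
Let $0<p\le\eps$ and let $w\ge1$ be an integer. A finite set $C\subset\ZZ$ is an \emph{$\eps$-sampler with parameters $(p,w)$} if, for every stationary process $(u_t)_{t\in\ZZ}$ with values in $[0,1]$,
\[
 \Bigl|\,\EE\prod_{c\in C}u_c-\EE\exp\Bigl(-p\sum_{t\in[0,w)}(1-u_t)\Bigr)\Bigr|\le\eps .
\]
\end{definition}

The second term is what one would get if $C$ were a Poisson process of intensity $p$ on $[0,w)$, independent of $u$. Here, however, $C$ is fixed first and $u$ may be adapted to it. By stationarity, a translate of a sampler is a sampler.

\begin{prop}
\label{prop:samplers}
For every integer $h\ge1$ and every $\eps>0$, there exist $p\le\eps/h$, $w\ge1$ and a finite set $C$ of positive integers, $|C|\ge2$, such that
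\begin{enumerate}[(a)]
\item $C$ and all the sets $C\setminus\{c\}$, $c\in C$, are $\eps$-samplers with parameters $(p,w)$;
\item two distinct elements of $C$ differ by at least $h$;
\item $|C\cap(C+\tau)|\le4p|C|$ for each $\tau\neq0$.
\end{enumerate}
\end{prop}

\subsection{Construction on a set of sequences}

Set $h_0:=1$. Once $h_n$ is known, put
\[
 \eps_n:=8^{-n-1}h_n^{-3},
\]
let $C_n,p_n,w_n$ be given by Proposition~\ref{prop:samplers} for $h=2h_n$ and $\eps=\eps_n$, and put $h_{n+1}:=\max C_n+2h_n$. The intervals $[c,c+h_n)$, $c\in C_n$, are disjoint and contained in $[1,h_{n+1}-1)$. Moreover,
\begin{equation}
\label{eq:growth}
 h_{n+1}\ge2|C_n|h_n,\qquad 2p_nh_n\le\eps_n .
\end{equation}

\emph{Tower $n$} is the compact space $X_n:=[0,h_n)\times\prod_{i\ge n}C_i$. We write the coordinates of $x\in X_n$ as $(j_n(x),t_n(x),t_{n+1}(x),\dots)$, and we embed $X_n$ in $X_{n+1}$ by the rule $j_{n+1}=j_n+t_n$. Then $X:=\bigcup_nX_n$ is a locally compact Cantor space, in which the \emph{levels} $L_n^j:=\{x\in X_n:j_n(x)=j\}$ form a basis of compact open sets. We define a Radon measure $\mu$ by
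\[
 \mu(L_n^j):=\bigl(|C_0|\cdots|C_{n-1}|\bigr)^{-1}.
\]
Finally, $Tx$ is obtained by adding $1$ to $j_n(x)$, for any $n$ such that $j_n(x)<h_n-1$. Since $0<j_{n+1}<h_{n+1}-1$ on $X_n$, this defines a homeomorphism of $X$, and it preserves $\mu$.

Let $A$ be a compact open set. For each large $n$ we have $A=\bigcup_{j\in J}L_n^j$ for some $J\subset[0,h_n)$. Setting $A^{(n)}:=\bigcup_{j\in J}L_{n+1}^j$, we get the decomposition into \emph{columns}
\begin{equation}
\label{eq:columns}
 A=\bigsqcup_{c\in C_n}T^cA^{(n)},\qquad T^cA^{(n)}=A\cap\{t_n=c\}.
\end{equation}

\subsection{Elementary properties}

\begin{prop}
\label{prop:elementary}
\begin{enumerate}[(i)]
\item Two points $x,y$ are on the same orbit if and only if $t_n(x)=t_n(y)$ for all large $n$.
\item The measure $\mu$ is infinite, and each $T$-invariant Radon measure is a multiple of $\mu$. In particular $(X,\mu,T)$ is conservative ergodic.
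\item $T$ is of zero type: $\mu(A\cap T^{-t}A)\to0$ as $|t|\to\infty$ whenever $\mu(A)<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Both conditions in (i) mean that $j_n(y)-j_n(x)$ is eventually constant. By~\eqref{eq:growth}, $\mu(X_{n+1})\ge2\mu(X_n)$. An invariant Radon measure gives the same mass to all the levels of a tower, so it is determined by its value on $X_0$. As $\mu$ has no atom, (ii) follows.

Each compact set is covered by finitely many translates of $X_0$, so it is enough to prove (iii) for $A=X_0$. Let $x$ and $y=T^tx$ be in $X_0$, $t\ne0$, and let $n$ be the last index with $t_n(x)\neq t_n(y)$. Then
\[
 t=j_{n+1}(y)-j_{n+1}(x)=\bigl(t_n(y)-t_n(x)\bigr)+\bigl(j_n(y)-j_n(x)\bigr).
\]
Hence $h_n<|t|<h_{n+1}$, which determines $n$. Moreover $t_n(x)\in C_n\cap(C_n-\tau)$ for some $\tau\ne0$ with $|\tau-t|<h_n$. Since $t_n$ is uniformly distributed on $C_n$, we get $\mu(X_0\cap T^{-t}X_0)\le2h_n\cdot4p_n\le4\eps_n$.
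\end{proof}

By (iii), the Poisson suspension of $T$ is mixing (see~\cite{Roy}).

\section{Invariant random measures}
\label{sec:results}

\subsection{Basic facts}
\label{sec:facts}

Let $\M$ be the space of Radon measures on $X$ with the vague topology, on which $T$ acts by $T_*\xi(A):=\xi(T^{-1}A)$. A random element $N$ of $\M$ is said to be \emph{invariant}, or \emph{ergodic}, if its law is invariant, or invariant and ergodic, for $T_*$. A \emph{point process} is a random simple counting measure, which we identify with its set of points.

A \emph{L\'evy measure} is a measure $\nu$ on $\M\setminus\{0\}$ such that $\int(1\wedge\xi(A))\,d\nu(\xi)<\infty$ for each compact set $A$. We use two classical results.

First, by~\cite[Chapter~6]{Kallenberg}, the vectors $(N(A_1),\dots,N(A_d))$ are infinitely divisible for all compact open sets $A_1,\dots,A_d$ if and only if $N$ has the law of
\begin{equation}
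\label{eq:LK}
 \lambda+\sum_{\xi\in\Pi}\xi,
\end{equation}
where $\lambda\in\M$ and $\Pi$ is a Poisson process whose intensity is a L\'evy measure $\nu$. The pair $(\lambda,\nu)$ is then unique.

Second, the Poisson suspension of a $\sigma$-finite measure preserving system is ergodic if and only if this system has no invariant set of finite positive measure (see~\cite{Roy}).

\subsection{Main result}

Let $\Rel\subset X^2$ be the set of pairs of points lying on the same orbit. A measure $\xi$ is carried by a single orbit if and only if $\xi\otimes\xi(X^2\setminus\Rel)=0$.

\begin{theo}
\label{thm:main}
Let $T$ be the transformation of Section~\ref{sec:construction}. A probability measure on $\M$ is $T_*$-invariant and ergodic if and only if it is the law of
\[
 \alpha\mu+\sum_{\xi\in\Pi}\xi,
\]
where $\alpha\ge0$, and $\Pi$ is a Poisson process whose intensity $\nu$ is a $T_*$-invariant L\'evy measure such that $\nu$-almost every $\xi$ is carried by a single orbit.

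The pair $(\alpha,\nu)$ is unique. Almost surely, distinct points of $\Pi$ are carried by distinct orbits.
\end{theo}

We stress that $N$ is not assumed to be integrable, nor to vanish on $\mu$-null sets.

\begin{corollary}
\label{cor:main}
Let $N$ be an ergodic random measure for this transformation.
\begin{enumerate}[(i)]
\item If $N$ has almost surely at most one atom on each orbit, then $N=\alpha\mu+\sum_ia_i\delta_{x_i}$, where the pairs $(x_i,a_i)$ form a Poisson process on $X\times(0,\infty)$ with intensity of the form $\mu\otimes\pi$. If $N$ is moreover a point process, it is a Poisson process whose intensity is a multiple of $\mu$.
\item Assume that $N$ is a point process and that, for some $q>1$, $\EE[N(A)^q]<\infty$ whenever $\mu(A)<\infty$. Then $N=\sum_F\sum_{j\in F}T_*^jN_F$, where $F$ ranges over the finite subsets of $\ZZ$ with minimum $0$, and the $N_F$ are independent Poisson processes with intensities $\alpha_F\mu$.
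\end{enumerate}
\end{corollary}

\begin{remark}
\label{rem:sharp}
Statement (ii) is false for $q=1$, as is shown by the ergodic components of the point process constructed in~\cite[Proposition~2.2]{sushis}. By Theorem~\ref{thm:main}, these components are still Poisson superpositions of clusters, but the clusters are infinite.
\end{remark}

\subsection{Other transformations}

Now let $(X,\mu)$ be a standard nonatomic space of infinite measure. Let $\Aut(X,\mu)$ be the Polish group of its invertible measure preserving transformations, with the weak topology, and let $T\in\Aut(X,\mu)$. A \emph{$T$-random measure} on an invertible probability preserving system $(\Omega,\PP,S)$ is a random measure $N$ on $X$ such that
\begin{itemize}
\item $N\circ S=T_*N$;
\item $N(A)$ is almost surely finite when $\mu(A)<\infty$, and almost surely zero when $\mu(A)=0$.
\end{itemize}
It is \emph{infinitely divisible} if so are the vectors $(N(A_1),\dots,N(A_d))$, for all sets $A_i$ of finite measure. It has \emph{moments of order $k$} if $\EE[N(A)^k]<\infty$ whenever $\mu(A)<\infty$.

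\begin{theo}
\label{thm:generic}
There is a conjugacy invariant dense $G_\delta$ set $\mathcal S\subset\Aut(X,\mu)$, containing the transformation of Section~\ref{sec:construction}, with the following property. If $T\in\mathcal S$, if $N_1,\dots,N_d$ are $T$-random measures on the same ergodic system, and if $A_1,\dots,A_d$ have finite measure, then $(N_1(A_1),\dots,N_d(A_d))$ is infinitely divisible.
\end{theo}

Thus, for $T\in\mathcal S$, each $T$-random measure on an ergodic system is infinitely divisible, and so is each ergodic self-joining of the Poisson suspension.

\begin{corollary}
\label{cor:FS}
Let $T\in\mathcal S$, and let $N$ be a square integrable $T$-point process on an ergodic system. Then $\Var N(A)\ge\EE N(A)$ for each set $A$ of finite measure. Equality holds for all such $A$ if and only if $N$ is a Poisson process.
\end{corollary}

\begin{theo}
\label{thm:chacon}
If $T$ is the nearly finite Chacon transformation, every square integrable $T$-random measure on an ergodic system is infinitely divisible.
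\end{theo}

As observed in~\cite[Remark~4.12]{splittings}, infinite divisibility is the only step of the structure theorem of that paper in which higher moments are used.

\section{Existence of samplers}
\label{sec:samplers}

\subsection{Two lemmas on products}

\begin{lemma}
\label{lemma:telescoping}
Let $(z_i)_{i\in\ZZ}$ be a stationary process with values in $[0,1]$, and set $\phi(m):=\EE[z_0\cdots z_{m-1}]$. Then $0\le\phi(m)-\phi(m+1)\le1/(m+1)$ for each $m\ge0$.
\end{lemma}

\begin{proof}
The difference is $d_m:=\EE[z_0\cdots z_{m-1}(1-z_m)]$. Dropping the factor $z_0$ and using stationarity gives $d_{m+1}\le d_m$. We conclude since $\sum_md_m\le1$.
\end{proof}

Let $\pi$ be a probability on a finite set $\Sigma$. A finite family $(s_i)_{i\in I}$ of random symbols in $\Sigma$ is called \emph{$(k,\delta)$-independent} if, for all $m\le k$, all distinct $i_1,\dots,i_m$ and all symbols $a_1,\dots,a_m$, the probability that $s_{i_1}=a_1,\dots,s_{i_m}=a_m$ lies between $(1-\delta)\prod_l\pi(a_l)$ and $(1+\delta)\prod_l\pi(a_l)$. The next lemma is a variant of a result of~\cite{EGLNV}. Its point is that $k$ and $\delta$ do not depend on $|I|$.

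\begin{lemma}
\label{lemma:fooling}
For each $\eta>0$ there exist $k$ and $\delta>0$ such that, for every $(k,\delta)$-independent family $(s_i)_{i\in I}$ and all functions $U_i:\Sigma\to[0,1]$,
\[
 \Bigl|\,\EE\prod_{i\in I}U_i(s_i)-\prod_{i\in I}\overline U_i\Bigr|\le\eta,
 \qquad\text{where }\overline U_i:=\int U_i\,d\pi .
\]
\end{lemma}

\begin{proof}
Choose $\Lambda>0$ with $e^{-\Lambda}\le\eta/2$, then $k$ and $\delta\le1$ with
\[
 \delta e^{\Lambda+1}+3(\Lambda+1)^k/k!\le\eta/2 .
\]
Set $v_i:=1-U_i(s_i)$ and $\bar v_i:=1-\overline U_i$, and let $e_m$ be the $m$-th elementary symmetric polynomial.

Assume first that $\sum_i\bar v_i\le\Lambda+1$. The Bonferroni inequalities give
\[
 \Bigl|\prod_i(1-v_i)-\sum_{m<k}(-1)^me_m(v)\Bigr|\le e_k(v),
\]
and the same holds for $\bar v$. For $m\le k$ we have $|\EE e_m(v)-e_m(\bar v)|\le\delta e_m(\bar v)$ and $e_m(\bar v)\le(\Lambda+1)^m/m!$. The difference to be estimated is therefore at most $\eta/2$.

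Otherwise, choose $I'\subset I$ with $\Lambda\le\sum_{I'}\bar v_i\le\Lambda+1$. By the first case applied to $I'$, both quantities in the statement lie in $[0,e^{-\Lambda}+\eta/2]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:samplers}}

Fix an integer $K\ge\max(2,7/\eps)$, and set $p:=1/(K^2h)$ and $L:=(K+1)h$. Let $\Sigma:=[0,Kh)\cup\{*\}$, with $\pi(s):=p$ for $s\neq*$ and $\pi(*):=1-1/K$. Let $(k,\delta)$ be given by Lemma~\ref{lemma:fooling} for $\eta=1/K$. For a large integer $J$, set $R:=KJ$ and $w:=RL$. To a sequence $a\in\Sigma^\ZZ$ we associate the set
\[
 C(a):=\{iL+a_i:\ i\in[0,R),\ a_i\neq*\},
\]
which satisfies (b). We say that $a$ is \emph{good} if, for $j$ uniformly distributed in $[0,J)$, the family $(a_{i-j})_{i\in[0,R+J)}$ is $(k,\delta)$-independent.

\subsubsection*{Step 1: choice of the sequence}
Take the $a_i$ independent with law $\pi$. Given $m\le k$ distinct indices $i_l$ and symbols $s_l$, consider the proportion of $j\in[0,J)$ such that $a_{i_l-j}=s_l$ for all $l$. Its mean is $\prod_l\pi(s_l)\ge p^k$. It depends on at most $kJ$ symbols, each of which can change it by at most $k/J$. By McDiarmid's inequality~\cite{McDiarmid}, it deviates from its mean by more than $\gamma:=\delta p^k/2$ with probability at most $2\exp(-2\gamma^2J/k^3)$. The number of conditions is polynomial in $J$, and $k/J\le\gamma$ for large $J$. So, with probability tending to $1$ as $J\to\infty$, the sequence $a$ is good and remains good when any one symbol is replaced by $*$.

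Next, $|C(a)|$ has mean $J$. For $\tau\ne0$, $|C(a)\cap(C(a)+\tau)|$ has mean at most $RKhp^2=pJ$, and it vanishes if $|\tau|\ge w$. A single symbol changes these quantities by at most $2$. By the same inequality, with probability tending to $1$,
\[
 |C(a)|\ge J/2,\qquad |C(a)\cap(C(a)+\tau)|\le2pJ\quad\text{for all }\tau\ne0,
\]
which gives (c). The set $C:=C(a)+1$ will therefore be suitable once the following step is proved.

\subsubsection*{Step 2: if $a$ is good, $C(a)$ is an $\eps$-sampler with parameters $(p,w)$}
Let $u$ be a stationary process with values in $[0,1]$. Set $U_i(s):=u_{iL+s}$ for $s\ne*$, and $U_i(*):=1$. Then
\[
 \overline U_i=1-p\sum_{s\in[0,Kh)}(1-u_{iL+s})
\]
is a stationary process, and we set $\phi(m):=\EE[\overline U_0\cdots\overline U_{m-1}]$. By stationarity,
\[
 \EE\prod_{c\in C(a)}u_c=\EE\,\frac1J\sum_{j\in[0,J)}\ \prod_{i\in[j,R+j)}U_i(a_{i-j}).
\]
The interval $[j,R+j)$ contains $[J,R)$ and is contained in $[0,R+J)$. We apply Lemma~\ref{lemma:fooling} on these two fixed intervals, for each realization of $u$, and get
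\[
 \phi(R+J)-\frac1K\le\EE\prod_{c\in C(a)}u_c\le\phi(R-J)+\frac1K .
\]
By Lemma~\ref{lemma:telescoping}, $\phi(R-J)-\phi(R+J)\le2/(K-1)\le4/K$. Hence $\EE\prod_{C(a)}u_c$ is within $5/K$ of $\phi(R)$.

For $0\le v\le1/K$ we have $e^{-(1+1/K)v}\le1-v\le e^{-v}$. With $V':=\sum_{i\in[0,R)}(1-\overline U_i)$, this yields
\[
 0\le e^{-V'}-\prod_{i\in[0,R)}\overline U_i\le V'e^{-V'}/K\le1/K .
\]
Finally, let $G:=\{iL+s:i\in[0,R),\,s\in[0,h)\}$, and consider the stationary process $z_l:=\exp(-p\sum_{t\in G+lh}(1-u_t))$. We have
\[
 e^{-V'}=z_0\cdots z_{K-1},\qquad \exp\Bigl(-p\sum_{t\in[0,w)}(1-u_t)\Bigr)=z_0\cdots z_K .
\]
By Lemma~\ref{lemma:telescoping}, their expectations differ by at most $1/K$. The total error is at most $7/K\le\eps$. \qed

\section{Shot noises and infinite divisibility}
\label{sec:ID}

Let $z:\ZZ\to\RR_+^d$ be finitely supported, and let $(\Pi_s)_{s\in\ZZ}$ be independent Poisson variables of mean $p$. The \emph{shot noise} of rate $p$ generated by $z$ is the process $t\mapsto\sum_s\Pi_sz_{t+s}$. It is stationary and infinitely divisible. For a finitely supported $\varphi:\ZZ\to\RR_+^d$, its Laplace transform at $\varphi$ is
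\begin{equation}
\label{eq:shot}
 \exp\Bigl(-p\sum_{s\in\ZZ}\bigl(1-e^{-\sum_t\langle\varphi_t,z_{t+s}\rangle}\bigr)\Bigr).
\end{equation}

\begin{prop}
\label{prop:ID}
For each $n$, let $C_n$ be an $\eps_n$-sampler with parameters $(p_n,w_n)$, where $\eps_n\to0$, and let $Z^n$ be a stationary process with values in $\RR_+^d$. Assume that the processes $Y^n_t:=\sum_{c\in C_n}Z^n_{t+c}$ converge in law to an ergodic stationary process $Y$. Then $Y$ is infinitely divisible.

If moreover $d=1$, then for each $\theta>0$,
\[
 V_n(\theta):=p_n\sum_{t\in[0,w_n)}\bigl(1-e^{-\theta Z^n_t}\bigr)\longrightarrow-\log\EE e^{-\theta Y_0}\quad\text{in probability.}
\]
\end{prop}

\begin{proof}
Let $P$ be the law of $Y$. For each realization of $Z^n$, let $Q_n$ be the law of the shot noise of rate $p_n$ generated by $Z^n\mathbf 1_{[0,w_n)}$. Thus $Q_n$ is a random element of the Polish space of probability measures on $(\RR_+^d)^\ZZ$.

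Let $\varphi$ be supported in $[-\ell,\ell]$, and set $u_s:=\exp(-\sum_t\langle\varphi_t,Z^n_{t+s}\rangle)$. The Laplace transform of $Y^n$ at $\varphi$ is $\EE\prod_{c\in C_n}u_c$. On the other hand, the sum over $s$ in~\eqref{eq:shot} for $Q_n$ differs from $\sum_{s\in[0,w_n)}(1-u_s)$ in at most $4\ell$ terms, and by at most $1$ in each of them. So the Laplace transforms of $Y^n$ and of the mixture $\EE Q_n$ at $\varphi$ differ by at most $\eps_n+4\ell p_n\le(4\ell+1)\eps_n$. It follows that $\EE Q_n\to P$ weakly.

Since the barycentres $\EE Q_n$ are tight, so are the laws of the $Q_n$. Any limit of these laws has barycentre $P$, and is carried by the closed set of stationary infinitely divisible laws. But $P$ is ergodic, so the only probability on stationary laws with barycentre $P$ is the Dirac mass at $P$. Hence $P$ is infinitely divisible, and $Q_n\to P$ in probability.

For $d=1$, the Laplace transform at $\theta$ of the coordinate $0$ under $Q_n$ is $e^{-V_n(\theta)}$, which gives the last statement.
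\end{proof}

\begin{corollary}
\label{cor:ID}
For the transformation of Section~\ref{sec:construction}, each ergodic random measure $N$ has a representation~\eqref{eq:LK}, in which $\lambda=\alpha\mu$ and $\nu$ is $T_*$-invariant.
\end{corollary}

\begin{proof}
Let $A_1,\dots,A_d$ be compact open sets. The process $Y_t:=(N(T^tA_i))_{i\le d}$ is stationary and ergodic. By~\eqref{eq:columns}, for large $n$ we have $Y_t=\sum_{c\in C_n}Z^n_{t+c}$ with $Z^n_t:=(N(T^tA_i^{(n)}))_{i\le d}$. So $Y_0$ is infinitely divisible, and $N$ has a representation~\eqref{eq:LK}. By uniqueness, $\lambda$ and $\nu$ are invariant, and $\lambda=\alpha\mu$ by Proposition~\ref{prop:elementary}.
\end{proof}

\section{Pairs of points and columns}
\label{sec:pairs}

\subsection{Two consequences of the sampling property}

The first lemma says that a single column is negligible, uniformly over all stationary processes.

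\begin{lemma}
\label{lemma:onecolumn}
Let $n\ge0$ and $c\in C_n$. For a nonnegative sequence $g$, write $Z_t:=\sum_{c'\in C_n}g_{t+c'}$.
\begin{enumerate}[(i)]
\item If $g$ is a stationary process, then $\EE[g_ce^{-Z_0}]\le2\eps_n$.
\item If $g$ is deterministic and finitely supported, then
\[
 \sum_tg_{t+c}\,e^{-Z_t}\le6\eps_n\sum_t(1-e^{-Z_t}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g_ce^{-Z_0}\le e^{-(Z_0-g_c)}-e^{-Z_0}$. Since $C_n\setminus\{c\}$ and $C_n$ are $\eps_n$-samplers with the same parameters, (i) follows by taking $u_t=e^{-g_t}$.

For (ii) we may assume that $\Psi:=\sum_t(1-e^{-Z_t})$ is positive. Apply (i) to the shot noise of rate $1/\Psi$ generated by $g$. The left-hand side of (i) becomes
\[
 \EE\Bigl[\sum_t\Pi_tg_{t+c}\,\exp\Bigl(-\sum_s\Pi_sZ_s\Bigr)\Bigr]=\frac{e^{-1}}{\Psi}\sum_tg_{t+c}\,e^{-Z_t},
\]
and $2e<6$.
\end{proof}

\begin{lemma}
\label{lemma:twocolumns}
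Let $C$ be an $\eps$-sampler with parameters $(p,w)$, where $\eps\le1/8$. Let $(b_t,Z_t)$ be a stationary process with $0\le b_t\le Z_t$, and set
\[
 V:=p\sum_{t\in[0,w)}(1-e^{-Z_t}),\qquad \beta:=p\sum_{t\in[0,w)}b_te^{-Z_t}.
\]
Then, the first sum below being over ordered pairs of distinct elements of $C$,
\[
 \Bigl|\,\EE\Bigl[\sum_{c\ne c'}b_cb_{c'}\exp\Bigl(-\sum_{c''\in C}Z_{c''}\Bigr)\Bigr]-\EE[\beta^2e^{-V}]\Bigr|\le12\,\eps^{1/3}.
\]
\end{lemma}

\begin{proof}
For $0\le\theta\le1$, the process $(1+\theta b_t)e^{-Z_t}$ takes its values in $[0,1]$. Hence the functions
\[
 F(\theta):=\EE\prod_{c\in C}(1+\theta b_c)e^{-Z_c},\qquad G(\theta):=\EE e^{-V+\theta\beta}
\]
differ by at most $\eps$ on $[0,1]$. The quantity to be bounded is $|F''(0)-G''(0)|$. Both functions are power series with nonnegative coefficients of sum at most $1$. For such a series $H$ and for $0<\eta\le1/2$,
\[
 0\le H(2\eta)-2H(\eta)+H(0)-\eta^2H''(0)\le8\eta^3 .
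\]
So $|F''(0)-G''(0)|\le4\eps/\eta^2+8\eta$, and we take $\eta=\eps^{1/3}$.
\end{proof}

\subsection{Pairs lying in distinct columns}

Let $N$ be an ergodic random measure for $T$, and let $A$ be one of the towers. For $n$ large enough so that $A\subset X_n$, set
\[
 E_n:=\{(x,y)\in A^2:\ t_n(x)\ne t_n(y)\}.
\]
We also set $\psi(\theta):=-\log\EE e^{-\theta N(A)}$, a smooth function on $(0,\infty)$. In the following two lemmas, the weight $e^{-N(A)}$ takes the place of a moment assumption.

\begin{lemma}
\label{lemma:limit}
$\EE\bigl[N\otimes N(E_n)\,e^{-N(A)}\bigr]\to\psi'(1)^2e^{-\psi(1)}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:twocolumns} to $C_n$ and $b_t=Z_t=N(T^tA^{(n)})$. With the notation of Proposition~\ref{prop:ID}, it shows that the expectation in the statement is within $12\eps_n^{1/3}$ of $\EE[V_n'(1)^2e^{-V_n(1)}]$. By that proposition, $V_n(\theta)\to\psi(\theta)$ in probability for each $\theta>0$. The functions $V_n$ are concave and $\psi$ is differentiable, so $V'_n(1)\to\psi'(1)$ in probability. As $0\le V'_n(1)\le V_n(1)$, we conclude by bounded convergence.
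\end{proof}

The next lemma says that two points which are in distinct columns at stage $n+1$ are very unlikely to be in the same column at stage $n$.

\begin{lemma}
\label{lemma:summable}
$\sum_n\EE\bigl[N\otimes N(E_{n+1}\setminus E_n)\,e^{-N(A)}\bigr]<\infty$.
\end{lemma}

\begin{proof}
Write $A=\bigcup_{j\in J}L_n^j$ and $A':=\bigcup_{j\in J}L_{n+2}^j$. For $c\in C_n$ and $c'\in C_{n+1}$,
\[
 A\cap\{t_n=c,\ t_{n+1}=c'\}=T^{c+c'}A'.
\]
Set $g_t:=N(T^tA')$ and $Z_t:=\sum_{c\in C_n}g_{t+c}$. Then $N(A)=\sum_{c'\in C_{n+1}}Z_{c'}$, and
\[
 N\otimes N(E_{n+1}\setminus E_n)=\sum_{c\in C_n}\ \sum_{c'\neq c''\in C_{n+1}}g_{c+c'}\,g_{c+c''}.
\]
For each $c\in C_n$ we apply Lemma~\ref{lemma:twocolumns} to the sampler $C_{n+1}$, with $b_t=g_{t+c}$. The $n$-th term of the series is thus at most
\begin{equation}
\label{eq:term}
 \EE\Bigl[e^{-V}\sum_{c\in C_n}\beta_c^2\Bigr]+12|C_n|\,\eps_{n+1}^{1/3},
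\end{equation}
where
\[
 V:=p_{n+1}\sum_{t\in[0,w_{n+1})}(1-e^{-Z_t}),\qquad
 \beta_c:=p_{n+1}\sum_{t\in[0,w_{n+1})}g_{t+c}\,e^{-Z_t}.
\]
As $ze^{-z}\le1-e^{-z}$, we have $\sum_c\beta_c\le V$.

To bound each $\beta_c$, apply Lemma~\ref{lemma:onecolumn}(ii) to the sequence $g\mathbf 1_{[0,w_{n+1}+h_{n+1})}$. Since $C_n\subset[0,h_{n+1})$, this truncation does not change $Z_t$ or $g_{t+c}$ for $t\in[0,w_{n+1})$, and it leaves at most $2h_{n+1}$ other nonzero values of $Z_t$. With~\eqref{eq:growth}, we get
\[
 \beta_c\le6\eps_n(V+2p_{n+1}h_{n+1})\le6\eps_n(V+1).
\]
Now $V(V+1)e^{-V}\le1$ and $|C_n|\le h_{n+1}$. So \eqref{eq:term} is at most $6\eps_n+3\cdot2^{-n}$.
\end{proof}

\section{End of the proof of the main result}
\label{sec:end}

\subsection{Description of an ergodic random measure}
\label{sec:direct}

Let $N$ be ergodic. By Corollary~\ref{cor:ID}, we may assume that $N=\alpha\mu+\sum_{\xi\in\Pi}\xi$, where $\Pi$ is Poisson with invariant intensity $\nu$. Fix a tower $A$, and let $\tilde\PP$ be the probability with density $e^{\psi(1)-N(A)}$. Under $\tilde\PP$, $\Pi$ is a Poisson process of intensity $d\tilde\nu(\xi):=e^{-\xi(A)}d\nu(\xi)$. Consider the finite measures on $A$ and $A^2$
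\[
 m:=\alpha\mu|_A+\int\xi|_A\,d\tilde\nu(\xi),\qquad \rho:=\int\xi|_A\otimes\xi|_A\,d\tilde\nu(\xi).
\]
The formulas for the first two moments of a Poisson process give
\begin{equation}
\label{eq:moments}
 \tilde\EE[N|_A]=m,\qquad \tilde\EE[N|_A\otimes N|_A]=m\otimes m+\rho .
\end{equation}
In particular $m(A)=\psi'(1)$.

By Lemma~\ref{lemma:onecolumn}(i) applied to $g_t=N(T^tA^{(n)})$, each column $A\cap\{t_n=c\}$ has $m$-measure at most $2e^{\psi(1)}\eps_n$. This has two consequences. First, $m\otimes m(E_n)\to m(A)^2$. Second, $m$ has no atom, so that
\begin{equation}
\label{eq:noatom}
 m\otimes m(\Rel)=0 .
\end{equation}

Lemma~\ref{lemma:limit} says that $(m\otimes m+\rho)(E_n)\to m(A)^2$. Hence $\rho(E_n)\to0$, and by Fatou's lemma $\rho(\liminf E_n)=0$. Lemma~\ref{lemma:summable} gives $\sum_n\rho(E_{n+1}\setminus E_n)<\infty$, so $\rho$-almost every pair belongs to finitely many of the sets $E_{n+1}\setminus E_n$. If such a pair belongs to infinitely many $E_n$, it belongs to all of them from some rank on. Therefore $\rho(\limsup E_n)=0$, which by Proposition~\ref{prop:elementary}(i) means that $\rho$ is carried by $\Rel$.

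Since $A$ is an arbitrary tower, $\xi\otimes\xi$ is carried by $\Rel$ for $\nu$-almost every $\xi$. In other words, $\nu$-almost every $\xi$ is carried by a single orbit. Finally, summing over pairs of distinct points of $\Pi$,
\[
 \tilde\EE\sum_{\xi\ne\xi'}\xi\otimes\xi'(\Rel\cap A^2)\le m\otimes m(\Rel)=0 .
\]
As $\tilde\PP$ is equivalent to $\PP$, distinct points of $\Pi$ are carried by distinct orbits. The uniqueness of $(\alpha,\nu)$ was recalled in Section~\ref{sec:facts}.

\subsection{The converse}

Let $(\alpha,\nu)$ be as in the theorem. The corresponding random measure is a factor of the Poisson suspension of $(\M\setminus\{0\},\nu,T_*)$. It is thus enough to show that no invariant set has finite positive $\nu$-measure.

If there were such a set, an ergodic component of the normalized restriction of $\nu$ would be the law of an ergodic random measure $N'\neq0$ carried by a single orbit. Apply Section~\ref{sec:direct} to $N'$, with $A$ large enough so that $m\neq0$. Since $N'\otimes N'$ is carried by $\Rel$, \eqref{eq:moments} shows that $m\otimes m$ is carried by $\Rel$. This contradicts~\eqref{eq:noatom}, and Theorem~\ref{thm:main} is proved. \qed

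\subsection{Proof of Corollary~\ref{cor:main}}

By Theorem~\ref{thm:main}, the points of $\Pi$ are the nonzero restrictions of $N$ to orbits. In case (i), $\nu$ is therefore carried by the measures $a\delta_x$, and we view it as a measure on $X\times(0,\infty)$. For each Borel set $E$ bounded away from $0$, $\nu(\cdot\times E)$ is an invariant Radon measure, hence of the form $\pi(E)\mu$. For a point process, $\alpha=0$ and $\pi$ is carried by $\{1\}$.

For (ii), we first show that the clusters are finite, by adapting the argument given for $q=2$ in~\cite[Proposition~2.1]{sushis}. If they are not, the points of $N$ which belong to an infinite cluster have intensity $\beta\mu$ for some $\beta>0$. Let $M\ge1$ and $a>0$. For $k$ large enough, the points $x\in N$ such that $N$ has at least $M$ points in $\{T^jx:|j|\le k\}$ have intensity at least $\beta\mu/2$. Choose $n$ with $h_n\ge2k$ and $\mu(X_n)\ge a$, and a set $E\subset L_n^0$ of measure $a/h_n$. Put
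\[
 A':=\bigcup_{j\in[0,h_n)}T^jE,\qquad A:=\bigcup_{|j|\le k}T^jA'.
\]
Then $\mu(A')=a$, $\mu(A)\le2a$, and $\EE[N(A)^q]\ge M^{q-1}\beta a/2$. Taking $a=2^{-\ell}$ and $M^{q-1}\ge4^\ell$, and forming the union of the sets $A$ over $\ell\ge1$, we contradict the moment assumption.

So $\nu$-almost every $\xi$ can be written in a unique way as $\sum_{j\in F}\delta_{T^jx}$, with $F$ finite and $\min F=0$. For each $F$, the measure induced by $\nu$ on the point $x$ is invariant and Radon, hence equal to some $\alpha_F\mu$. \qed

\section{Typical transformations}
\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Given $\eps>0$ and sets $A_1,\dots,A_d$ of finite measure, let $\mathcal U(A_1,\dots,A_d,\eps)$ be the set of $T\in\Aut(X,\mu)$ for which there exist an $\eps$-sampler $C$ and sets $A'_1,\dots,A'_d$ of finite measure such that, for each $i$,
\[
 \text{the sets }T^cA'_i,\ c\in C,\text{ are disjoint,}\qquad\mu\Bigl(A_i\,\triangle\bigcup_{c\in C}T^cA'_i\Bigr)<\eps .
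\]
This set is open. Indeed, for $T'$ close to $T$ we keep $C$, and replace $A'_i$ by
\[
 A'_i\setminus\bigcup_{c\ne c'}T'^{\,c-c'}A'_i,
\]
which depends continuously on $T'$ and equals $A_i'$ when $T'=T$.

Let $\mathcal S$ be the intersection of all these open sets. It is conjugacy invariant. It is a $G_\delta$, because we may restrict $\eps$ to rational values and the $A_i$ to a countable dense family. By~\eqref{eq:columns}, it contains the transformation of Section~\ref{sec:construction}. The conjugacy class of an ergodic element of $\Aut(X,\mu)$ is dense~\cite{Sachdeva,CK}, so $\mathcal S$ is dense.

Next, if $N$ is a $T$-random measure and $\mu(E_n)\to0$, then $N(E_n)\to0$ in probability. To see this we may pass to a subsequence with $\sum\mu(E_n)<\infty$. Then $N(\bigcup_{k\ge n}E_k)$ is almost surely finite, and decreases to $N(\limsup E_k)=0$.

Now let $T\in\mathcal S$, and let $N_i$, $A_i$ be as in the theorem. The process $Y_t:=(N_i(T^tA_i))_{i\le d}$ is stationary and ergodic. Take $C_n$ and $A'_{i,n}$ as above for $\eps=1/n$, and set $Z^n_t:=(N_i(T^tA'_{i,n}))_{i\le d}$. By the preceding paragraph, $\sum_{c\in C_n}Z^n_{t+c}\to Y_t$ in probability for each $t$. Proposition~\ref{prop:ID} concludes the proof.
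\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FS}]
The intensity of $N$ is absolutely continuous, so we can partition $A$ into finitely many sets $A_i$ with $\EE N(A_i)<1$. The vector $(N(A_i))_i$ is infinitely divisible and takes its values in $\ZZ_+^d$. It is therefore the sum of a constant in $\ZZ_+^d$ and of a compound Poisson vector whose jump measure $\kappa$ is carried by $\ZZ_+^d\setminus\{0\}$. The constant vanishes because the means are less than $1$. Writing $|v|$ for the sum of the coordinates of $v$, we get
\[
 \Var N(A)-\EE N(A)=\int|v|\,(|v|-1)\,d\kappa(v)\ge0 .
\]
Equality holds if and only if all the jumps are unit vectors, that is, if and only if the $N(A_i)$ are independent Poisson variables. As the partition can be arbitrarily fine, the result follows.
\end{proof}

\section{Second moments for the nearly finite Chacon transformation}
\label{sec:chacon}

In this section $T$ is the nearly finite Chacon transformation of~\cite{nfc}. We write $X_n$ for its $n$-th tower, $h_n$ for the height of $X_n$, and $j_n(x)$ for the level of $x\in X_n$. Each level of $X_n$ has measure $3^{-n}$. The tower is cut into three columns, which we number by $t_n(x)\in\{0,1,2\}$. On each level of $X_n$, the digits $t_n,t_{n+1},\dots$ are independent and uniform. There are arbitrarily long runs of \emph{ordinary} stages, arbitrarily far, in which $h_{n+1}=3h_n+1$ and $j_{n+1}-j_n$ equals $0$, $h_n$ or $2h_n+1$ according to $t_n$. We use the following results.
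\begin{enumerate}[(A)]
\item A $T\times T$-invariant Radon measure with absolutely continuous marginals is a countable combination of $\mu\otimes\mu$ and of graph measures of powers of $T$~\cite[Corollary~3.11]{nfc}.
\item A square integrable $T$-point process has finitely many points on each orbit~\cite[Proposition~2.1]{sushis}.
\item A $T$-random measure with moments of all orders, on an ergodic system, is infinitely divisible~\cite[Theorem~4.3 and its proof]{splittings}.
\end{enumerate}
Our task is to produce the higher moments from the second one.

\subsection{Joint distribution of digit counts}

Let $\sigma(y)$ be the number of ternary digits of $y$ which are equal to $1$. Fix $k\ge2$, then $b_1$ and $b$ with $3^{b_1}\ge12k^2$ and $3^{b-b_1}\ge9(k+1)$. Let $B:=2Lb$, where $L$ is large, and write $\bar y$ for $y\bmod3^B$. We cut the $B$ digits of an integer in $[0,3^B)$ into $2L$ \emph{blocks}, each of which is read as an integer in $[0,3^b)$.

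Two integers are \emph{close} in a block if their values in this block differ by $-1$, $0$ or $1$ modulo $3^{b_1}$. They are \emph{separated} if they are close in at most $L/k^2$ blocks. By Hoeffding's inequality, two independent uniform integers fail to be separated with probability at most $e^{-L/(4k^4)}$.

\begin{lemma}
\label{lemma:digits}
There is a constant $K$, depending only on $k$, for which the following holds. If $y_1,\dots,y_k\in[0,3^B)$ are pairwise separated and $j$ is uniform in $[0,3^B)$, then for all $s_1,\dots,s_k$,
\[
 \PP\bigl(\sigma(\overline{y_i+j})=s_i\text{ for all }i\bigr)\le K\prod_{i=1}^kg(s_i),
\]
where $g(s):=B^{-1/2}\exp\bigl(-(s-B/3)^2/(kB)\bigr)$.
\end{lemma}

\begin{proof}
Call a block \emph{good} if no two of the $y_i$ are close in it. At most $L/2$ blocks are not good. We first consider either the lower or the upper $L$ blocks, with a prescribed vector of incoming carries. We claim that the vector of the numbers of ones in these blocks has point probabilities $O(B^{-k/2})$.

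Perform the $k$ additions block by block. Given the carries entering a block, the outgoing carries are monotone functions of the value of $j$ in this block. So they cut $[0,3^b)$ into at most $k+1$ intervals. Conditionally on all the carries between blocks, the block values of $j$ are independent, and each of them is uniform in one of these intervals. Call a block \emph{active} if it is good and its interval has length at least $3^{b_1+2}$. Given the previous blocks, a good block is active with probability at least $1/(k+1)$. Hence there are at least $L/(4(k+1))$ active blocks, outside an event whose probability is exponentially small in $L$.

Consider an active block with interval $I$. Let $z_i$ be the value of $y_i$ in this block plus the incoming carry. The $z_i$ are distinct modulo $3^{b_1}$, and the contribution of the block is
\[
 \zeta(r):=\bigl(\sigma((z_i+r)\bmod3^b)\bigr)_{i\le k},\qquad r\in I.
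\]
Fix $i$, and choose $r$ with $z_i+r\equiv-1$ modulo $3^{b_1}$ and $[r,r+3^{b_1+1})\subset I$. We compare the increments $\zeta(r'+1)-\zeta(r')$ for $r'=r$, $r+3^{b_1}$ and $r+2\cdot3^{b_1}$. On a coordinate other than $i$, adding $1$ affects only the lowest $b_1$ digits, so the three increments coincide. On coordinate $i$, the carry reaches the next digit, which takes the three possible values. The increment is $+1$ when this digit is $0$, and $-1$ when it is $1$. So two increments differ by twice the $i$-th basis vector. Therefore $\zeta(I)$ is not contained in an affine hyperplane.

The conditional laws of the contributions belong to a finite family, which depends only on $k$. So a fixed proportion of the active blocks share the same nondegenerate law. By the local limit theorem, the sum of their contributions has point probabilities $O(L^{-k/2})$, and the claim follows.

Now let $S$ be the contribution of the lower half, and $S'(\kappa)$ that of the upper half when its incoming carries are $\kappa\in\{0,1\}^k$. For a fixed $\kappa$, the vectors $S$ and $S'(\kappa)$ are independent, and all their coordinates are binomial with parameters $(B/2,1/3)$. Let $i$ maximize $d:=|s_i-B/3|$. If $S+S'(\kappa)=s$, then $S_i$ or $S'_i(\kappa)$ deviates from $B/6$ by at least $d/2$. We use Hoeffding's inequality for this half and the claim for the other one, and get
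\[
 \PP\bigl(S+S'(\kappa)=s\bigr)=O\bigl(B^{-k/2}e^{-d^2/B}\bigr).
\]
It remains to sum over $\kappa$.
\end{proof}

\subsection{Point processes with at most one point on each orbit}

Let $N$ be a square integrable $T$-random measure of intensity $\beta\mu$ on an ergodic system. If $N$ is a point process with at most one point on each orbit, then (A) gives
\[
 \EE[N\otimes N]=\gamma\,\mu\otimes\mu+\beta\Delta,
\]
where $\Delta$ is the image of $\mu$ on the diagonal. If $N$ has no atom, the same formula holds without the last term. In both cases $\gamma=\beta^2$. Indeed, the Ces\`aro averages of $\EE[N(A)N(T^tA)]$ tend to $\beta^2\mu(A)^2$ by the mean ergodic theorem, while those of $\mu(A\cap T^tA)$ tend to $0$.

\begin{prop}
\label{prop:allmoments}
On an ergodic system, a square integrable $T$-point process with at most one point on each orbit has moments of all orders.
\end{prop}

\begin{proof}
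Write $r^{[k]}:=r(r-1)\cdots(r-k+1)$. We prove that $\EE[N(A)^{[k]}]\le K\mu(A)^k$, where $K$ now stands for various constants depending only on $k$ and $\beta$. By Fatou's lemma, it is enough to treat a set $A$ which is a union of levels of some tower.

For each $B=2Lb$, choose $n\ge B$ such that the stages $n,\dots,n+2B-1$ are ordinary. We let $L\to\infty$. Let $J$ be the set of levels of $X_n$ contained in $A$. For $x\in X_n$, set $y(x):=\sum_{i<2B}t_{n+i}(x)3^i$. As $h_{n+i}+\frac12=3^i(h_n+\frac12)$, we have
\begin{equation}
\label{eq:position}
 j_{n+2B}(x)=j_n(x)+y(x)\bigl(h_n+\tfrac12\bigr)-\tfrac12\sigma(y(x)).
\end{equation}

Let $j$ be uniform in $[0,3^B)$ and independent of $N$, and set $\tau:=jh_n+\lfloor j/2\rfloor$. Then $N(T^{-\tau}A)$ has the same law as $N(A)$. Let $A_0$ be the set of $z\in A$ such that $y(z)<3^B$ or $j_n(z)\notin[2B,h_n-2B)$. We have $\mu(A_0)\to0$. If $z=T^\tau x\in A\setminus A_0$, then \eqref{eq:position} shows that $x\in X_n$, that $y(z)=y(x)+j$, and that
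\[
 2\bigl(j_n(z)-j_n(x)\bigr)=\sigma(y(x)+j)-\sigma(y(x))-(j\bmod2).
\]
The carry into the upper $B$ digits changes their number of ones by at most $1$. For $x\in X_n$ and $0\le s\le B$, define $w_x(s):=1$ if
\[
 j_n(x)+\bigl\lfloor\bigl(s-\sigma(\overline{y(x)})\bigr)/2\bigr\rfloor\in J+\{-1,0,1\},
\]
and $w_x(s):=0$ otherwise. We have just seen that, with probability tending to $1$,
\begin{equation}
\label{eq:domination}
 N(T^{-\tau}A)\le M:=\sum_{x\in N\cap X_n}w_x\bigl(\sigma(\overline{y(x)+j})\bigr).
\end{equation}

Only the points of a union $D$ of levels of $X_n$, with $\mu(D)\le3B\mu(A)$, can contribute to $M$. By the formula for $\EE[N\otimes N]$, the expected number of pairs of distinct points $x,x'\in N\cap D$ for which $\overline{y(x)}$ and $\overline{y(x')}$ are not separated is at most $\beta^2\mu(D)^2e^{-L/(4k^4)}$. This tends to $0$. When there is no such pair, Lemma~\ref{lemma:digits} gives
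\begin{equation}
\label{eq:conditional}
 \EE\bigl[M^{[k]}\bigm|N\bigr]\le K\Bigl(\int F\,dN\Bigr)^k,\qquad F(x):=\mathbf 1_{X_n}(x)\sum_{s=0}^Bg(s)\,w_x(s).
\end{equation}

For each $s$ we have $\int w_x(s)\,d\mu(x)\le3\mu(A)$, so $\|F\|_1\le K\mu(A)$. We also have $\|F\|_\infty\to0$. Indeed, if $A$ is a union of levels of $X_m$ and $m\le n$, an interval of length $h_m$ contains at most $2h_m\mu(A)/\mu(X_m)$ elements of $J$, and $\mu(X_m)\to\infty$. So the density of $J$ in intervals of length $\sqrt B$ tends uniformly to $0$, and it suffices to cut the sum defining $F$ into such intervals. It follows that
\[
 \Var\int F\,dN=\beta\|F\|_2^2\to0,
\]
hence $\int F\,dN\le K\mu(A)$ with probability tending to $1$.

Together with~\eqref{eq:domination} and~\eqref{eq:conditional}, this gives for each $u>0$
\[
 \EE\bigl[N(A)^{[k]}\wedge u\bigr]\le K\mu(A)^k+u\cdot o(1).
\]
We let $L\to\infty$, and then $u\to\infty$.
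\end{proof}

\subsection{Proof of Theorem~\ref{thm:chacon}}

Let $N$ be a square integrable $T$-random measure on an ergodic system. By the computation preceding Proposition~\ref{prop:allmoments}, its nonatomic part has zero variance, so it is a constant multiple of $\mu$.

For $\eps>0$, the atoms of mass greater than $\eps$ form a square integrable $T$-point process. By (B), there are finitely many of them on each orbit. Keeping the first one on each orbit, we get a $T$-point process $N'$ to which Proposition~\ref{prop:allmoments} applies. Let $N_{\eps,r}$ be the restriction of $N$ to the atoms whose mass is in $(\eps,r)$ and which belong to $\bigcup_{j=0}^rT^jN'$. Then
\[
 N_{\eps,r}\le r\sum_{j=0}^rT_*^jN',
\]
so $N_{\eps,r}$ has moments of all orders. By (C), it is infinitely divisible. Letting $r\to\infty$ and then $\eps\to0$, we obtain the atomic part of $N$ as an increasing limit. This part is therefore infinitely divisible, and so is $N$. \qed

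\end{document}
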